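\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{A Short Proof of the Random Van der Waerden Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Zohar's theorem that, for
$q_1\ge\dots\ge q_r\ge3$, the threshold for every $r$-coloring of the random set
$[n]_p$ to contain a $q_i$-term arithmetic progression of color $i$, for some $i$,
is $n^{-\frac{q_2}{q_1(q_2-1)}}$. The symmetric and asymmetric cases are proved
together. The 1-statement is a union bound, carried out with the help of an
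independent copy of the random set. The 0-statement needs one exploration process
and one first-moment sum. We use only Van der Waerden's theorem and the
inequalities of Janson and Chebyshev.
\end{abstract}

\section{Introduction}

Given a finite set $X$ of integers, write $X\to(q_1,\dots,q_r)$ if, however $X$ is
colored with the colors $1,\dots,r$, some color $i$ contains an arithmetic
progression with $q_i$ terms (a \emph{$q_i$-AP}). A coloring without such a
progression is called \emph{proper}. By Van der Waerden's theorem~\cite{vdW}, the
interval $[n]=\{1,\dots,n\}$ has no proper coloring once $n$ is large. We consider
the same property for the random set $[n]_p$, which retains each point of $[n]$
independently with probability $p$.

R\"odl and Ruci\'nski~\cite{RR95,RR97} showed that in the symmetric case
$q_1=\dots=q_r=q\ge 3$ the threshold is $n^{-1/(q-1)}$. The asymmetric problem was
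first posed for graphs, by Kohayakawa and Kreuter~\cite{KK}. The 1-statement of
their conjecture was proved by Mousset, Nenadov and Samotij~\cite{MNS}, following
Gugelmann et al.~\cite{GNPSST}, and the proof of the 0-statement was completed by
Christoph, Martinsson, Steiner and Wigderson~\cite{CMSW}. For progressions, the
threshold was determined by Zohar~\cite{Zohar}.

\begin{theorem}[Zohar]\label{thm:main}
Let $r\ge2$ and let $q_1\ge\dots\ge q_r$ be positive integers with $q_2\ge3$. There
are constants $c,C>0$ for which
\[
\lim_{n\to\infty}\PP\big([n]_p\to(q_1,\dots,q_r)\big)=
\begin{cases}
1&\text{if }p\ge Cn^{-\frac{q_2}{q_1(q_2-1)}},\\
0&\text{if }p\le cn^{-\frac{q_2}{q_1(q_2-1)}}.
\end{cases}
\]
\end{theorem}

The 1-statement also follows from a result of Aigner-Horev and Person~\cite{AP} on
partition-regular systems, and Hancock and Treglown~\cite{HT} proved the matching
0-statement for single equations. As far as we know, \cite{Zohar} contains the only
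proof so far of the 0-statement for $q_1>q_2$. That paper treats $q_1=q_2$ and
$q_1>q_2$ separately. In each case it derives the 1-statement from the hypergraph
container theorem~\cite{BMS,ST}, and the 0-statement by excluding four families of
hypergraphs, through a long case analysis when $q_1>q_2$.

The purpose of this paper is to prove all of Theorem~\ref{thm:main} more simply.
For the 0-statement we do not classify obstructions. We list the points of a set
with no proper coloring so that most points are determined, up to a bounded number
of choices, by earlier ones. A potential function shows that the list has too few
degrees of freedom to appear in $[n]_p$. For the 1-statement, an independent copy of
$[n]_p$ replaces the study of isolated progressions in~\cite{Zohar}. We also prove
the container statement that we need, which takes half a page.

Several ingredients are borrowed. The use of containers for Ramsey properties is due
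to Nenadov and Steger~\cite{NS}, and applying them only to the points covered by long
progressions follows~\cite{GNPSST,Zohar}. Our containers are built as in the
hard-core argument of Campos and Samotij~\cite{CS}. The independent copy is in the
spirit of the symmetrization of Vapnik and Chervonenkis~\cite{VC}. Dividing the
0-statement into a deterministic and a probabilistic lemma follows~\cite{RR97,Zohar},
and growing a structure with boundedly many irregular steps is a standard method;
see~\cite{KK,NS}. Two of our lemmas have relatives in~\cite[Section~6]{Zohar}, where
it is shown that two progressions sharing two points are rigid, and that the long
progressions covering a short one have a large union. We obtain a bound of the latter
kind from a greedy coloring, as in Pluh\'ar~\cite{Pluhar}, and the Cauchy--Schwarz
argument of Corr\'adi~\cite{Corradi}.

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:one} proves the
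1-statement, and Section~\ref{sec:zero}, which does not depend on it, proves the
0-statement.

\section{Preliminary results}\label{sec:prelim}

Throughout, $n$ is large, and a.a.s.\ means with probability tending to $1$. We write
$N_q(Y)$ for the number of $q$-APs in $Y$, and call $Y$ \emph{$q$-AP-free} if
$N_q(Y)=0$. We set
\[
k=q_1,\qquad \ell=q_2,\qquad \beta=\frac{k(\ell-1)}{\ell},\qquad
b=n^{1-\frac1{\ell-1}}.
\]
Thus $k\ge\ell\ge3$ and $\ell-1\le\beta\le k-1$, and the threshold in
Theorem~\ref{thm:main} is $n^{-1/\beta}$.

A $q$-AP is determined by two of its terms and their positions. So two distinct
integers lie in at most $q^2$ many $q$-APs, and one integer lies in at most $qn$ of
the $q$-APs in $[n]$. Hence, for every $q$-AP $A\subseteq[n]$ and every $p\in[0,1]$,
\begin{equation}\label{eq:overlap}
\sum_{B\ne A,\ B\cap A\ne\emptyset}p^{|B\setminus A|}\le q^2np^{q-1}+q^4p,
\end{equation}
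where $B$ ranges over the $q$-APs in $[n]$. We combine this with the following form
of Janson's inequality; see~\cite[Theorem~2.14]{JLR}.

\begin{theorem}[Janson's inequality]\label{thm:janson}
Let $\mathcal A$ be a nonempty family of nonempty subsets of $[n]$, and let $N$ count
its members contained in $[n]_p$. Put $\mu=\EE N$ and
$\overline\Delta=\sum p^{|A\cup B|}$, summed over all ordered pairs of intersecting
$A,B\in\mathcal A$, including $A=B$. Then
$\PP(N=0)\le\exp(-\mu^2/(2\overline\Delta))$.
\end{theorem}

Note also that $\operatorname{Var}N\le\overline\Delta$. The next lemma is the
averaging argument of Varnavides~\cite{Var}.

\begin{lemma}\label{lem:super}
There is $\epsilon=\epsilon(k,r)\in(0,1)$ such that, whenever $[n]$ is the union of
$r$ sets, one of them contains at least $\epsilon n^2$ many $k$-APs.
\end{lemma}
\begin{proof}
Choose $w$ so that every $r$-coloring of $[w]$ has a monochromatic $k$-AP. There are
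at least $n^2/(4w)$ many $w$-APs in $[n]$, and each contains a $k$-AP lying within one
of the $r$ sets. A $k$-AP lies in at most $w^2$ many $w$-APs, so
$\epsilon=1/(4rw^3)$ works.
\end{proof}

Our last tool is a known consequence of the container theorem~\cite{BMS,ST}. We prove
it directly, adapting~\cite{CS}.

\begin{lemma}\label{lem:containers}
For every $\epsilon\in(0,1)$ there is $D=D(\epsilon,\ell)>0$ with the following
property. Each $S\subseteq[n]$ can be assigned a set $G(S)\subseteq[n]$ with
$N_\ell(G(S))<\epsilon n^2$, so that every $\ell$-AP-free $I\subseteq[n]$ satisfies
$S\subseteq I\subseteq G(S)$ for some $S$ with $|S|\le Db$.
\end{lemma}
\begin{proof}
Let $\eta=1/(2\ell)$, $\tau=\eta n^{-1/(\ell-1)}$, $\delta=\epsilon\eta^{\ell-1}/4$
and $Y=[n]_\tau$. If $S$ contains an $\ell$-AP, put $G(S)=\emptyset$. Otherwise put
\[
G(S)=\{v\in[n]:Z(S\cup\{v\})\ge(1-\delta)Z(S)\},
\]
where $Z(S)=\PP(S\cup Y\text{ is $\ell$-AP-free})$. Given $I$, start from
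$S=\emptyset$ and add points of $I\setminus G(S)$ to $S$, one at a time, until
$I\subseteq G(S)$. At the end,
\[
(1-\tau)^n=\PP(Y=\emptyset)\le Z(S)\le(1-\delta)^{|S|},
\]
so $|S|\le2\tau n/\delta=Db$ with $D=2\eta/\delta$.

It remains to bound $N_\ell(G(S))$ for an $\ell$-AP-free set $S$. Let $J$ have the law
of $Y$ conditioned on $S\cup Y$ being $\ell$-AP-free. This event is decreasing, so
$\PP(v\in J\mid J\cap[v-1])\le\tau$ for every $v$. Revealing the points in order, we
may therefore couple the two sets so that $J\subseteq Y$. For $v\in G(S)$ we have
\[
\PP(v\in J)=\tau\,\frac{Z(S\cup\{v\})}{Z(S)}\ge(1-\delta)\tau,
\]
and hence $\EE|G(S)\cap(Y\setminus J)|\le\delta\tau n$.

Call an $\ell$-AP in $Y$ \emph{isolated} if it meets no other $\ell$-AP in $Y$. For
$q=\ell$ and $p=\tau$, the right side of~\eqref{eq:overlap} is at most $1/2$. So each
$\ell$-AP in $G(S)$ lies in $Y$ and is isolated with probability at least
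$\tau^\ell/2$. The isolated progressions are disjoint, and each has a point outside
the $\ell$-AP-free set $J$. Thus $N_\ell(G(S))\,\tau^\ell/2\le\delta\tau n$, which
gives $N_\ell(G(S))\le\epsilon n^2/2$.
\end{proof}

\section{The 1-statement}\label{sec:one}

This section establishes the upper bound on the threshold.

\begin{theorem}\label{thm:one}
There is $C>0$ such that a.a.s.\ $[n]_p\to(q_1,\dots,q_r)$ whenever
$p\ge Cn^{-1/\beta}$.
\end{theorem}

Here is the idea. By Lemma~\ref{lem:containers}, a proper coloring of $X=[n]_p$ gives
a certificate, carried by a few $k$-APs of $X$, which names a large set in which $X$
has no $k$-AP. Janson's inequality makes each certificate unlikely. Moreover, $X$
carries few certificates if $N_k(X)$ is of typical size. To use both facts at once,
we bound the number of $k$-APs in $X\cup X'$, where $X'$ is an independent copy of
$X$, and count the certificates in $X'$.

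\begin{proof}[Proof of Theorem~\ref{thm:one}]
Take $\epsilon$ from Lemma~\ref{lem:super}, and then $D$ and $G$ from
Lemma~\ref{lem:containers}. Let $C\ge1$ be large in terms of $k,r,\epsilon,D$. By
monotonicity we may assume $p=Cn^{-1/\beta}$, so that
\[
n^2p^k=C^kb\qquad\text{and}\qquad np^{k-1}\le C^{k-1}.
\]
Put $s=rDb$ and $M=2(2C)^kb\ge s$. Let $X$ and $X'$ be independent copies of $[n]_p$.
The set $X\cup X'$ is a binomial random set of density at most $2p$. So
$N_k(X\cup X')$ has mean at most $M/2$ and, by~\eqref{eq:overlap}, variance $O(b)$. By
Chebyshev's inequality, a.a.s.\ $N_k(X\cup X')\le M$.

A \emph{certificate} is a tuple $\sigma=(F,S_2,\dots,S_r)$, where $F$ is a union of at
most $s$ many $k$-APs in $[n]$ and $S_2,\dots,S_r\subseteq F$. Let
$R_\sigma=[n]\setminus\bigcup_{i\ge2}G(S_i)$, and let $\mathcal E_\sigma$ be the event
that $F\subseteq X$ and $X\cap R_\sigma$ is $k$-AP-free.

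If $X$ has a proper coloring, then some $\mathcal E_\sigma$ holds. Indeed, for $i\ge2$
let $I_i$ consist of the points of color $i$ that lie in a $k$-AP of $X$. Since
$q_i\le\ell$, the set $I_i$ is $\ell$-AP-free. Choose
$S_i\subseteq I_i\subseteq G(S_i)$ with $|S_i|\le Db$, and form $F$ by taking one
$k$-AP of $X$ through each point of $\bigcup_i S_i$. Every $k$-AP of $X$ meets some
$I_i$, so none lies in $R_\sigma$.

Now fix any certificate $\sigma$. A $k$-AP is determined by its first $\ell$ terms, so
$N_k(G(S_i))\le N_\ell(G(S_i))<\epsilon n^2$. Lemma~\ref{lem:super} then gives
$N_k(R_\sigma)\ge\epsilon n^2$. For the family of $k$-APs in $R_\sigma$ we thus have
$\mu\ge\epsilon C^kb$ and, by~\eqref{eq:overlap},
$\overline\Delta\le2k^2C^{k-1}\mu$. Conditioning on $F\subseteq X$ can only make
$X\cap R_\sigma$ less likely to be $k$-AP-free, so Theorem~\ref{thm:janson} yields
\[
\PP(\mathcal E_\sigma)\le p^{|F|}\rho,\qquad\text{where }\
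\rho=\exp\Big(-\frac{\epsilon Cb}{4k^2}\Big).
\]
On $\mathcal E_\sigma$ we have $F\cup X'\subseteq X\cup X'$. Since $X$ and $X'$ are
independent,
\begin{align*}
\PP\big(X\not\to(q_1,\dots,q_r),\ N_k(X\cup X')\le M\big)
&\le\sum_\sigma\PP(\mathcal E_\sigma)\,\PP\big(N_k(F\cup X')\le M\big)\\
&\le\rho\sum_\sigma p^{|F|}\,\PP\big(N_k(F\cup X')\le M\big)\\
&=\rho\sum_\sigma\PP\big(F\subseteq X',\ N_k(X')\le M\big).
\end{align*}
Whenever $N_k(X')\le M$, the number of certificates with $F\subseteq X'$ is at most
\[
2^{krs}\sum_{j\le s}\binom{\lfloor M\rfloor}{j}
\le\Big(\frac{2^{kr}eM}{s}\Big)^{s}=e^{O(b\log C)},
\]
where the implicit constant does not depend on $C$. This also bounds the sum over
$\sigma$ above. For large $C$ we have $\rho\,e^{O(b\log C)}\to0$, and the theorem
follows.
\end{proof}

\section{The 0-statement}\label{sec:zero}

Two colors suffice for the lower bound. We call them red and blue, so a proper
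coloring has no red $k$-AP and no blue $\ell$-AP.

\begin{theorem}\label{thm:zero}
There is $c>0$ such that a.a.s.\ $[n]_p\not\to(k,\ell)$ whenever $p\le cn^{-1/\beta}$.
\end{theorem}

In a first-moment count, a freely chosen point contributes a factor $n$, and every
point contributes a factor $p$. We therefore look for configurations with more than
$\beta$ points per free choice. Put $L=2k^2$ and $K=6k^3$.

\begin{definition}
Two distinct integers \emph{span} an integer $x$ if some $L$-AP in $\mathbb Z$
contains all three.
\end{definition}

\begin{definition}
A sequence $x_1,\dots,x_m$ of distinct integers is \emph{blocking} if its terms can be
labeled \emph{free}, \emph{near} or \emph{far} so that:
\begin{enumerate}
\item fewer than $m/\beta$ terms are free;
\item each near term is spanned by two of the $K$ terms immediately preceding it;
\item at most $K$ terms are far, and each is spanned by two earlier terms.
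\end{enumerate}
\end{definition}

\begin{lemma}[The deterministic lemma]\label{lem:det}
Every finite set $V\subseteq\mathbb Z$ with $V\to(k,\ell)$ contains a blocking
sequence.
\end{lemma}

\begin{lemma}[The probabilistic lemma]\label{lem:prob}
If $c>0$ is small enough and $p\le cn^{-1/\beta}$, then a.a.s.\ $[n]_p$ contains no
blocking sequence.
\end{lemma}

Together these give Theorem~\ref{thm:zero}. We start with the deterministic lemma, for
which we may assume that $V$ is minimal under inclusion. From now on, a
\emph{progression} is a $k$-AP or an $\ell$-AP contained in $V$. Each $v\in V$ lies in
a $k$-AP $A_v\subseteq V$, since otherwise we could extend a proper coloring of
$V\setminus\{v\}$ by making $v$ red. Call $W\subseteq V$ \emph{closed} if no point of
$V\setminus W$ is spanned by two points of $W$.

\begin{lemma}\label{lem:closed}
Let $W$ be closed, and let $A$ and $A'$ be progressions, possibly equal, with
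$|A\cap A'|\ge2$. If $A\cup A'\not\subseteq W$, then $A\cup A'$ has at most one point
in $W$.
\end{lemma}
\begin{proof}
It suffices to show that $A\cup A'$ lies in an $L$-AP. Let $d\le d'$ be the common
differences and let $g=\gcd(d,d')$. Two common points differ by a multiple of $dd'/g$
and by at most $(k-1)d$, so $d'\le(k-1)g$. Hence $A\cup A'$ lies in one residue class
modulo $g$ and has diameter at most $2(k-1)^2g$.
\end{proof}

We will explore $V$ through a chain of closed sets. The next lemma shows that the
exploration can get stuck only after a large step.

\begin{lemma}\label{lem:stuck}
Let $W$ be closed and let $T\subseteq V\setminus W$ be nonempty. If every progression
that meets $T$ is contained in $W\cup T$, then $|T|>2\beta-1$.
\end{lemma}
\begin{proof}
Suppose that $|T|\le2\beta-1$. By minimality, $V\setminus T$ has a proper coloring,
which we fix. No extension of it to $V$ is proper. By Lemma~\ref{lem:closed}, a
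progression that meets $T$ has at most one point outside $T$. In particular
$|T|\ge k-1$.

\medskip\noindent\textbf{Case 1: $k=\ell$.} Here $|T|\le2k-3$. Take $Y\subseteq T$ of
size $k-1$, and color $Y$ red and $T\setminus Y$ blue. As $|T\setminus Y|\le k-2$, the
resulting monochromatic progression must be $Y\cup\{w\}$ for a red point $w\in W$.
Exchanging the colors on $T$ gives a progression $Y\cup\{w'\}$ for a blue point
$w'\in W$. These two progressions contradict Lemma~\ref{lem:closed}.

\medskip\noindent\textbf{Case 2: $k>\ell$.} Here $|T|\le2k-1-2k/\ell<2k-3$. Let
$\mathcal A$ be the family of $k$-APs in $V$ that meet $T$, and let $U$ be their
union. Each has at least $k-1$ points in $T$, so any two share at least two points.
By Lemma~\ref{lem:closed}, $U$ has at most one point outside $T$, and so
$|U|\le2\beta$. Such a point cannot be the maximum of one member of $\mathcal A$ and
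the minimum of another, as these would have no other common point. Replacing $V$ by
$-V$ if necessary, we may assume that $\max A\in T$ for all $A\in\mathcal A$.

Color $T$ in increasing order. Make $x$ blue if $x=\max A$ for some $A\in\mathcal A$
whose other points in $T$ are all red, and make $x$ red otherwise. There is no red
$k$-AP, so there is a blue $\ell$-AP, and hence $T$ has at least $\ell-1$ blue points.
Let $A_1,\dots,A_{\ell-1}\in\mathcal A$ be progressions that caused $\ell-1$ distinct
points to be blue. The only blue point of $A_i\cap T$ is $\max A_i$, so
$\max A_i\notin A_j$ for $j\ne i$.

Of two intersecting progressions with the same common difference, one contains the
maximum of the other. So the $A_i$ have distinct differences. If $A_i$ has a smaller
difference than $A_j$, then $A_j$ contains neither two consecutive terms of $A_i$ nor
its last term. Thus $|A_i\cap A_j|\le k/2$ for all $i\ne j$.

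Let $\nu(x)$ be the number of $i$ with $x\in A_i$. This function is not constant on
$U$, since it equals $1$ at $\max A_1$ and is at least $2$ on $A_1\cap A_2$. The
Cauchy--Schwarz inequality is therefore strict, and gives
\[
(\ell-1)^2k^2=\Big(\sum_{x\in U}\nu(x)\Big)^2
<|U|\sum_{i,j}|A_i\cap A_j|\le|U|\cdot\frac{(\ell-1)k\ell}{2}.
\]
This says that $|U|>2\beta$, a contradiction.
\end{proof}

Put $\gamma=k/\ell-1\ge0$, so that
\[
k-1=\beta+\gamma\qquad\text{and}\qquad\ell-1=\beta-(\ell-1)\gamma.
\]
These identities guide the exploration. Adding a $k$-AP through a known point costs
one free choice and leaves a surplus of $\gamma$ points. Adding an $\ell$-AP leaves a
deficit of $(\ell-1)\gamma$, which we repay by adding $A_v$ for each of its $\ell-1$
new points $v$.

\begin{proof}[Proof of Lemma~\ref{lem:det}]
We list points of $V$ in rounds, with one free term per round. Let $T_t$ be the set
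listed in round $t$, and let $W_t=T_1\cup\dots\cup T_t$; this set will be closed. We
also keep a set $P_t\subseteq W_t$ of at most $\ell-1$ \emph{pending} points, with
$A_v\not\subseteq W_t$ for all $v\in P_t$. Round $1$ lists one arbitrary point, which
is free and pending. Round $t+1$ has four steps.
\begin{enumerate}
\item If $P_t\ne\emptyset$, let $E=A_v$ for some $v\in P_t$. Otherwise, let $E$ be a
progression that meets $T_t$ and is not contained in $W_t$; if there is none, the
process ends with round $t$. By Lemma~\ref{lem:closed}, $E$ has exactly one point in
$W_t$, which we call the \emph{anchor}.
\item List the other points of $E$. Label the first free and the rest near. The near
terms are spanned by the anchor and the free term.
\item As long as some unlisted point of $V$ is spanned by two listed points, list it
and label it far.
\item Call the round \emph{short} if $P_t=\emptyset$ and $|T_{t+1}|<k-1$. Put
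\[
P_{t+1}=\begin{cases}
E\setminus W_t&\text{if the round is short},\\
\{v\in P_t:A_v\not\subseteq W_{t+1}\}&\text{otherwise}.
\end{cases}
\]
\end{enumerate}
In a short round we have $|E|=\ell<k$. Also, for $v\in E\setminus W_t$, the progression
$A_v$ has at least $k-1$ points outside $W_t$ by Lemma~\ref{lem:closed}, so
$A_v\not\subseteq W_{t+1}$. Hence $P_{t+1}$ always has the required properties. Since
$V$ is finite, the process ends. Define
\[
\Phi_t=|W_t|+\gamma|P_t|-\beta t,\qquad\text{so that}\qquad\Phi_1=k-2\beta.
\]

\begin{claim}\label{claim:gain}
No round decreases $\Phi$. A round with a far term increases it by at least $1/\ell$.
The last round increases it by more than $2\beta-k$.
\end{claim}
\begin{proof}
Write $T=T_{t+1}$, $j=|P_t|-|P_{t+1}|$ and
$g=\Phi_{t+1}-\Phi_t=|T|-\beta-j\gamma$. As $\ell g$ is an integer, $g>0$ implies
$g\ge1/\ell$.

If the round is short, then $g=|T|-(\ell-1)$, which is the number of far terms. Such a
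round is not the last, because $P_{t+1}\ne\emptyset$.

Suppose that the round is not short and that $j\in\{0,1\}$. Then $|T|\ge k-1$ and
\[
g=|T|-(k-1)+(1-j)\gamma\ge0.
\]
If $g=0$, then $|T|=k-1$, and either $j=1$ or $k=\ell$. In both cases $|E|=k$, so there
are no far terms. If the round is the last, then Lemma~\ref{lem:stuck} applies to $W_t$
and $T$, and gives $g>(2\beta-1)-(k-1)=2\beta-k$.

Finally, suppose that $j\ge2$. Then a short round has occurred, so $k>\ell$. The $j$
progressions $A_v$ with $v\in P_t\setminus P_{t+1}$ each have $k-1$ points in $T$. They
meet $W_t$ in distinct points, so by Lemma~\ref{lem:closed} any two share at most one
point. Hence $|T|\ge j(k-1)-\binom j2$, that is, $g\ge(j-1)\beta-\binom j2$. Using
$\beta\ge\ell-1\ge j$ and $k-\beta=k/\ell>1$, we get
\[
g-(2\beta-k)\ge(j-2)\beta+(k-\beta)-\binom j2>(j-1)^2-\binom j2\ge0.
\]
Since $2\beta-k>0$, all three assertions hold in this case.
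\end{proof}

After the last round $t$ we therefore have $\Phi_t>0$ and $P_t=\emptyset$, so
$t<|W_t|/\beta$. Thus the full list satisfies the first condition for a blocking
sequence. Let $x_1,\dots,x_m$ be the shortest initial segment that satisfies it, and
say that $x_m$ was listed in round $u+1$, where $u\ge1$. We check the other two
conditions for this segment.

By minimality, $|W_t|\le\beta t$ for $t\le u$, and $m\le\beta(u+1)+1$. Moreover,
$\Phi_t\ge k-2\beta>-k$ and $0\le\gamma|P_t|<k$. So for $t\le u$,
\[
-k<\Phi_t<k\qquad\text{and}\qquad|W_t|>\beta t-2k.
\]
It follows that every round contributes at most $\beta+1+2k\le3k$ terms to the segment.
By Claim~\ref{claim:gain}, fewer than $2k\ell$ of the first $u$ rounds have far terms.
Including round $u+1$, the segment has at most $2k\ell\cdot3k\le K$ far terms.

A round that starts with pending points removes at least one of them and adds none.
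Hence the anchor of each round was listed in one of the $\ell-1$ preceding rounds. Each
near term is therefore spanned by two of the $3k\ell\le K$ terms immediately preceding
it, and the segment is blocking.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prob}]
Two integers lie in at most $L^2$ many $L$-APs, so they span at most $L^3$ integers.
There are at most $3^m$ ways to label a sequence of length $m$. Given the labels and
the earlier terms, there are at most $n$ choices for a free term, $K^2L^3$ for a near
term, and $m^2L^3$ for a far term. If a blocking sequence has $f$ free terms, then
$\ell m-\ell\beta f$ is a positive integer, so $f\le m/\beta-1/(\ell\beta)$. The expected
number of blocking sequences in $[n]_p$ is therefore at most
\[
\sum_{m\ge1}(3K^2L^3)^m\,m^{2K}\,n^{\frac m\beta-\frac1{\ell\beta}}\,p^m
\le n^{-\frac1{\ell\beta}}\sum_{m\ge1}m^{2K}(3K^2L^3c)^m.
\]
For $c<1/(3K^2L^3)$ the last series converges, and the bound tends to zero.
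\end{proof}

This proves Theorem~\ref{thm:zero}, and with Theorem~\ref{thm:one} it proves
Theorem~\ref{thm:main}.

\end{document}
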